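# A short proof of the sharp degree bound for generalised majority edge-colourings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pękała and Przybyło proved that every graph of minimum degree at least $\frac74k^2+\frac12k$ has a $\frac1k$-majority edge-colouring with $k+1$ colours. They conjectured that minimum degree $k^2$ suffices, which is best possible. We give a self-contained proof of the bound $k^2$ in under a page. It uses only the pigeonhole principle and an exchange of two colours along a path.

## 1. Introduction

Graphs are finite and simple, and $k\ge2$ is an integer. An edge-colouring is a *$\frac1k$-majority edge-colouring* if, at every vertex $v$, each colour appears on at most $d(v)/k$ edges.

**Theorem 1.** *Every graph of minimum degree at least $k^2$ has a $\frac1k$-majority edge-colouring with $k+1$ colours.*

### Previous results

Bock, Kalinowski, Pardey, Pilśniak, Rautenbach and Woźniak [2] introduced these colourings. They proved Theorem 1 for $k=2$. For general $k$, their probabilistic argument needs minimum degree $\delta$ of order $k^3\log k$.

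Pękała and Przybyło [6] showed that $\delta\ge 2k^2$ suffices, by iterating a linear-algebraic rounding lemma of Alon and Wei. Adding a recursive Euler-tour decomposition, they improved this to their strongest general bound,
$$\delta\ \ge\ \tfrac32k^2+\tfrac12km+\tfrac12k,\qquad\text{where } k+1=2^n+m,\quad 0\le m<2^n. \tag{1}$$
In particular, $\delta\ge\frac74k^2+\frac12k$ suffices. They conjectured Theorem 1, proved it for $k=3,4$ by separate arguments, and showed that $k^2$ cannot be lowered.

In [7] the same authors gave a simpler argument, which also works for lists. It uses vertex splitting, Euler tours and Galvin's theorem. It needs $\delta\ge2k^2-2k$, so it does not recover (1) for large $k$. Theorem 1 is again stated there as a conjecture.

Theorem 1 can also be deduced from either of two older and more general theorems, although I have not seen this recorded.

* Hakimi and Kariv [3] proved that, for any positive integers $f(v)$, a graph has an edge-colouring with $\max_v\lceil (d(v)+1)/f(v)\rceil$ colours in which each colour appears at most $f(v)$ times at each $v$. Take $f(v)=\lfloor d(v)/k\rfloor$ and use inequality (2) below.
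* Hilton and de Werra [4] proved that if $t\ge2$ divides no degree, then some $t$-edge-colouring has colour counts differing by at most one at each vertex. Take $t=k+1$, attach a leaf to each vertex whose degree is divisible by $t$, and use (2). Antoniuk, Prorok and Salia [1] use this device for the related strong majority colourings.

These deductions leave all the work to the cited theorems, each of which contains Vizing's theorem as a special case. Neither is used below.

### What is new

The contribution is a direct proof of Theorem 1 that relies on no outside result. Since $k^2$ is smaller than the bound in (1), it proves the main theorem of [6] at full strength, as well as the conjecture of [6], for all $k$ at once.

The proof needs no rounding lemma, Euler tours or edge-colouring theorem. It also needs no Vizing fans. The reason is that an overused colour at a vertex $x$ occupies at least $k+1$ edges, while there are only $k$ other colours. The pigeonhole principle then supplies at once what a fan is normally built to find: two neighbours of $x$ with a common free colour.

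The other ingredients are classical. Exchanging colours along a path goes back to Kempe and to König [5]. The idea that one path cannot spoil two candidate neighbours comes from the proof of Vizing's theorem [8]. Vertex splitting is standard and appears in [2, 6, 7].

## 2. Proof of Theorem 1

Put $f(v)=\lfloor d(v)/k\rfloor$. Then $f(v)\ge k$, so
$$d(v)<kf(v)+k\le(k+1)f(v). \tag{2}$$

Suppose some of the edges are coloured, from a fixed set of $k+1$ colours. Let $d_c(v)$ be the number of edges of colour $c$ at $v$. Call the colour $c$

* *free at $v$* if $d_c(v)<f(v)$;
* *safe* if $d_c(v)\le f(v)$ for every vertex $v$.

By (2), **every vertex always has a free colour**. We must colour all the edges so that every colour is safe.

**Lemma.** *Let $a$ and $c$ be safe colours, with $a$ free at $x$. By exchanging $a$ and $c$ on some edges, we can make $c$ free at $x$ and keep both colours safe. In doing so, $d_c$ increases at no more than one vertex, and there only by $1$.*

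*Proof.* If $c$ is already free at $x$, do nothing. Otherwise $d_a(x)<d_c(x)$.

Consider only the edges of colours $a$ and $c$, and split every vertex $v$ into $f(v)$ copies. Attach the $a$-edges at $v$ to distinct copies, and likewise attach the $c$-edges at $v$ to distinct copies. Each of the two colours now forms a matching.

Some copy $x'$ of $x$ meets a $c$-edge but no $a$-edge, so its component is an alternating path starting at $x'$. Exchange $a$ and $c$ on this path. Both colours still form matchings, so both are safe. The copy $x'$ now has no $c$-edge, so $c$ is free at $x$. The only copy whose number of $c$-edges can increase is the other end of the path. ∎

*Proof of Theorem 1.* We colour the edges one at a time, so that all colours are safe after each step.

Give the next edge $xu$ a colour $b$ that is free at $u$. If $b$ is still safe, the step is complete. Otherwise the only violation is that $d_b(x)=f(x)+1$. Let
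$$Y=\{y: xy\text{ has colour }b\}.$$
As the graph is simple, $|Y|=f(x)+1\ge k+1$. Choose a colour $a$ that is free at $x$, and note that $a\ne b$.

**Case 1: $b$ is free at some $y\in Y$.** Uncolour $xy$. Now all colours are safe and $d_b(y)\le f(y)-2$. Apply the Lemma to $a$ and $b$ to make $b$ free at $x$. Then $b$ is still free at $y$, so we can give $xy$ the colour $b$ again.

**Case 2: $b$ is free at no vertex of $Y$.** There are only $k$ other colours, so some colour $c\ne b$ is free at two vertices of $Y$. Apply the Lemma to the safe colours $a$ and $c$ to make $c$ free at $x$. This changes no $b$-edge, and $c$ remains free at one of the two vertices, say $y$. Recolour $xy$ from $b$ to $c$, which removes the violation at $x$.

In both cases one more edge is coloured than before the step, and all colours are safe. ∎

## 3. Sharpness and smaller degrees

This section is not needed for Theorem 1.

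**The bound $k^2$ is best possible.** We recall the example from [6]. Delete a Hamilton cycle from $K_{k^2+1}$ and add a new vertex $w$ adjacent to all the others. Suppose this graph has a $\frac1k$-majority edge-colouring with $k+1$ colours.

Each old vertex has degree $k^2-1=(k+1)(k-1)$. It sees each colour at most $k-1$ times, and hence exactly $k-1$ times. The vertex $w$ has degree $k^2+1>(k+1)(k-1)$ and sees each colour at most $k$ times, so it sees some colour exactly $k$ times. The degree sum of that colour class is
$$(k^2+1)(k-1)+k=k^2(k-1)+2k-1,$$
which is odd, a contradiction.

Our argument also recovers the bipartite theorem of [6], which is part (b) below. Part (a) shows that, once $\delta\ge k(k-1)$, a graph can fail only if it has a vertex of degree exactly $k^2-1$. Part (a) can also be deduced from [3].

**Theorem 2.** *Let $G$ have minimum degree at least $k(k-1)$. Then $G$ has a $\frac1k$-majority edge-colouring with $k+1$ colours if either*

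*(a) no vertex has degree $k^2-1$, or*

*(b) $G$ is bipartite.*

*Proof.* Keep the notation of Section 2. The Lemma still holds, since its proof did not use (2). Now $f(v)\ge k-1$, so
$$d(v)\le kf(v)+k-1\le(k+1)f(v), \tag{3}$$
with equality throughout only if $d(v)=k^2-1$.

(a) Here $d(v)<(k+1)f(v)$ for all $v$, so every vertex again always has a free colour. Repeat the proof of Theorem 1. The only difference is that we now know only $|Y|\ge k$.

In Case 2, apply the pigeonhole principle to $Y\cup\{x\}$. This set has at least $k+1$ vertices, and $b$ is free at none of them, so two of them share a free colour $c\ne b$. If both lie in $Y$, continue as before. Otherwise $c$ is free at $x$ and at some $y\in Y$, and we recolour $xy$ with $c$ at once.

(b) This is König's argument. Suppose all colours are safe and $xu$ is uncoloured. By (3), some colour $a$ is free at $x$ and some colour $c$ is free at $u$. Apply the Lemma to make $c$ free at $x$.

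The path used, if there is one, starts with a $c$-edge. Its far end gains a $c$-edge only if the path ends with an $a$-edge. In that case the path has even length, so it ends on the same side of the bipartition as $x$. Hence $c$ remains free at $u$, and we colour $xu$ with $c$. Repeating this colours every edge. ∎

## References

[1] S. Antoniuk, M. Prorok and N. Salia, Strong majority edge-coloring, arXiv:2607.00212 (2026).

[2] F. Bock, R. Kalinowski, J. Pardey, M. Pilśniak, D. Rautenbach and M. Woźniak, Majority edge-colorings of graphs, *Electron. J. Combin.* 30(1) (2023), #P1.42.

[3] S. L. Hakimi and O. Kariv, A generalization of edge-coloring in graphs, *J. Graph Theory* 10 (1986), 139–154.

[4] A. J. W. Hilton and D. de Werra, A sufficient condition for equitable edge-colourings of simple graphs, *Discrete Math.* 128 (1994), 179–201.

[5] D. König, Über Graphen und ihre Anwendung auf Determinantentheorie und Mengenlehre, *Math. Ann.* 77 (1916), 453–465.

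[6] P. Pękała and J. Przybyło, On generalised majority edge-colourings of graphs, *Electron. J. Combin.* 31(4) (2024), #P4.66; arXiv:2309.16624.

[7] P. Pękała and J. Przybyło, On list extensions of the majority edge colourings, *Electron. J. Combin.* 32(4) (2025), #P4.38; arXiv:2502.12688.

[8] V. G. Vizing, On an estimate of the chromatic class of a $p$-graph, *Diskret. Analiz* 3 (1964), 25–30.
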